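\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\real}{\mathbb R}
\newcommand{\inp}[1]{\langle #1\rangle}

\begin{document}
\title{The chromatic number of random lifts of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Amit, Linial and Matou\v sek (2002) proved that a random $n$-lift of a fixed $k$-chromatic graph has chromatic number $\Omega(\sqrt{k/\log k})$ as $n\to\infty$. We show that no assumption on $n$ is needed. For every $k$-chromatic graph $G$, of any size, and every $n\ge2$, a random $n$-lift of $G$ has chromatic number $\Omega\big(\sqrt{k/\log\min\{n,k\}}\big)$ with probability $1-e^{-\Omega(n+\sqrt k)}$. The bound previously available in this generality was $k^{1/n}$. The proof combines Talagrand's majorizing measure theorem for exponential variables with a signed coupling of two random subgraphs. We also show that, for every $n$, a random $n$-lift typically lowers the fractional chromatic number by at most a logarithmic factor, which is best possible up to a constant.
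\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. An \emph{$n$-lift} of the \emph{base graph} $G$ has vertex set $V\times[n]$, and its edges form one perfect matching between the \emph{fibers} $\{u\}\times[n]$ and $\{v\}\times[n]$ for each $uv\in E$. Choosing the matchings uniformly and independently gives the \emph{random lift} $L_n(G)$. Any proper colouring of $G$ pulls back to its lifts, so $\chi(L_n(G))\le\chi(G)$. On the other hand, every graph has a bipartite $2$-lift. The basic question is how much of the chromatic number survives in a typical lift.

This has mostly been studied for fixed $G$ and $n\to\infty$. Write $k=\chi(G)$, and let $\chi_f$ denote the fractional chromatic number. Amit, Linial and Matou\v sek~\cite{ALM} showed that, with probability tending to $1$,
\begin{equation}\label{eq:ALM}
\chi(L_n(G))\ge\sqrt{\frac{k}{3\log k}}
\qquad\text{and}\qquad
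\chi(L_n(G))=\Omega\Big(\frac{\chi_f(G)}{\log^2\chi_f(G)}\Big).
\end{equation}
They found that the order of magnitude for complete graphs is $k/\log k$, and asked whether this is a lower bound in general. Nir and P\'erez-Gim\'enez~\cite{NP} later located the chromatic number of a random lift of a complete graph within two consecutive integers. These results say nothing when the base graph is very large compared with $n$.

At the other extreme, lifts of bounded order are closely related to the random subgraph $G_p$, in which each edge of $G$ is kept independently with probability $p$. The \emph{sheet} $V\times\{1\}$ of $L_n(G)$ induces a copy of $G_{1/n}$. For $n=2$ both sheets induce the same graph, so
\[
\chi(G_{1/2})\le\chi(L_2(G))\le2\chi(G_{1/2}).
\]
Thus the question of~\cite{ALM}, asked for $2$-lifts, is Bukh's question of whether $\ex\chi(G_{1/2})=\Omega(k/\log k)$; see Bukh, Krivelevich and Narayanan~\cite{BKN}. That paper records two general lower bounds. A product colouring gives $\ex\chi(G_{1/n})\ge k^{1/n}$, and an argument of Alon, Krivelevich and Sudakov~\cite{AKS} gives $\chi(G_{1/n})\ge k/(2n\log|V|)$ with high probability. Lower tails of $\chi(G_{1/2})$ were estimated in~\cite{Shi,BKN}, and Mohar and Wu~\cite{MW} answered the fractional version of Bukh's question.

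In terms of $k$ and $n$ alone, these results give the exponent $1/2$ at $n=2$ and in the limit $n\to\infty$. They give only $1/3$ at $n=3$, and no nontrivial bound once $n\ge\log_2k$.

\paragraph{Our contribution.}
We obtain the exponent $1/2$ for all $n$ at once, with no dependence on the size or the degrees of the base graph.

\begin{theorem}\label{thm:main}
There is an absolute constant $C\ge1$ with the following property. Let $G$ be a graph with $\chi(G)=k$, let $n,t\ge2$ be integers, and put $m=\min\{n,t\}$. If $k\ge Ct^2\log m$, then
\[
\pr\big(\chi(L_n(G))\le t\big)\le\exp\Big(-\frac{kn}{Ctm}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:main}
There is an absolute constant $c>0$ such that, for every graph $G$ with $\chi(G)=k\ge2$ and every $n\ge2$,
\[
\chi(L_n(G))\ge c\sqrt{\frac{k}{\log\min\{n,k\}}}
\]
with probability at least $1-e^{-c(n+\sqrt k)}$.
\end{corollary}

Up to the constant, this contains both the square-root bound for $G_{1/2}$ and the first bound in~\eqref{eq:ALM}. For each fixed $n\ge3$ it replaces $k^{1/n}$ by $\Omega(\sqrt k)$. It does not go beyond the exponent $1/2$, so it does not decide the two $k/\log k$ questions above. For the fractional chromatic number we do obtain a bound of that form.

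\begin{theorem}\label{thm:frac}
Let $n\ge1$ be an integer and $t\ge2$ a real number. If $\chi_f(G)\ge100\,t\log t$, then
\[
\pr\big(\chi_f(L_n(G))\le t\big)\le\exp\Big(-\frac{n\,\chi_f(G)^2}{32\,t^2}\Big).
\]
\end{theorem}

This removes a logarithm from the second bound in~\eqref{eq:ALM} and extends the theorem of Mohar and Wu to lifts of all orders. Complete graphs show that the remaining logarithm is necessary. Both theorems also hold for loopless multigraphs, since discarding parallel edges can only make the lift easier to colour.

\paragraph{Outline of the argument.}
From a $t$-colouring of the lift we want to build a colouring of $G$. Give each edge $uv$ a weight measuring how similar the colour distributions on its two fibers are. A first moment calculation shows that any \emph{fixed} set of vertices is unlikely to span much weight. If $n$ is large in terms of $G$, this holds for all sets together and $G$ can be coloured greedily. This is the idea behind the first bound in~\eqref{eq:ALM}.

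For general $n$ there can be exceptional sets. For example, if $n$ is even and $G$ consists of enough disjoint cliques, then some of them lift to bipartite graphs. We must therefore colour the exceptional part of $G$ in another way, using only that its location is hard to predict. There are three steps.

First, we share the weight of each edge between its endpoints so that overloaded vertices are jointly unlikely, with an exponential moment bound that does not involve $|V|$. This uses the minimax theorem and a chaining theorem of Talagrand~\cite{Tal94}. Second, a greedy labelling with $O(t\log m)$ labels leaves each vertex with a number of conflicts proportional to its load. Third, the conflicts at overloaded vertices are now rare enough to be placed inside the sheets of two other $t$-colourable lifts, with all the conflicts of any one vertex in the same sheet. The colourings of these two sheets resolve them.

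For the third step we adapt to general product spaces the kernel method that Li~\cite{Li} used for the fractional form of Talagrand's discrete convexity problem; see also Fang and Wang~\cite{FW}.

\paragraph{Notation:}
Logarithms are natural. For $x\in\real^V$ and $U\subseteq V$ we write $x(U)=\sum_{v\in U}x_v$. An \emph{edge weighting} is a function $\omega:E\to[0,\infty)$, and $\omega[U]$ is the total weight of the edges with both ends in $U$.

Let $\Omega=\prod_{v\in V}\Omega_v$ be a product of finite probability spaces. Then $L^2(\Omega)$ is the orthogonal sum of spaces $\mathcal H_U$, $U\subseteq V$, where $\mathcal H_U$ is spanned by the products $\prod_{v\in U}h_v(\xi_v)$ in which every $h_v$ has mean zero. We write $f_U$ for the projection of $f$ onto $\mathcal H_U$. Thus $f_\emptyset=\ex f$ and $\sum_U\|f_U\|_2^2=\ex f^2$.

\paragraph{Structure:}
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:main} from three propositions. Two of them are general statements, and are proved in Section~\ref{sec:tools}. The remaining one is the first moment estimate of Section~\ref{sec:first}. Theorem~\ref{thm:frac} is proved in Section~\ref{sec:frac}.

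\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

Given a map $\varphi:V\times[n]\to[t]$, let $a_{v,i}$ be the proportion of the fiber of $v$ that has colour $i$, and put $a_v=(a_{v,i})_{i\in[t]}$. Define an edge weighting by
\[
\omega_\varphi(uv)=\frac n2\inp{a_u,a_v}.
\]

\begin{proposition}\label{prop:first}
Fix $U\subseteq V$ and $y\ge0$. The probability that $L_n(G)$ has a proper $t$-colouring $\varphi$ with $\omega_\varphi[U]>n|U|\log t+y$ is at most $e^{-y}$.
\end{proposition}

The next proposition turns such estimates for individual sets into a bound for all sets.

\begin{proposition}\label{prop:load}
There is an absolute constant $C_0\ge1$ with the following property. Let $b\ge1$, and let $\omega$ be a random edge weighting, taking finitely many values, such that
\begin{equation}\label{eq:hyp}
\pr\big(\omega[U]>b|U|+y\big)\le e^{-y}\qquad\text{for all }U\subseteq V\text{ and }y\ge0.
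\end{equation}
Let $(\lambda_U)_{U\subseteq V}$ be any probability distribution. Then there are a value of $\omega$, taken with positive probability, and a vector $x\in[0,\infty)^V$ such that
\begin{enumerate}[(i)]
\item $\omega[U]\le x(U)$ for every $U\subseteq V$, and
\item $\displaystyle\sum_{U\subseteq V}\lambda_U\exp\big(x(U)/C_0-b|U|\big)\le e$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:two}
Let $\Omega=\prod_{v\in V}\Omega_v$ be a product of finite probability spaces, and let $f$ be the indicator of an event $\mathcal A\subseteq\Omega$. Let $B\subseteq V$, and for each $v\in B$ let $A_v\subseteq\Omega_v$ have probability $q_v>0$. Suppose that
\begin{equation}\label{eq:two}
\sum_{\emptyset\ne U\subseteq B}\|f_U\|_2^2\prod_{v\in U}\frac1{q_v}<\pr(\mathcal A)^2.
\end{equation}
Then there are $\xi,\xi'\in\mathcal A$ such that every $v\in B$ has $\xi_v\in A_v$ or $\xi'_v\in A_v$.
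\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon=\pr(\chi(L_n(G))\le t)$. We may assume $\varepsilon>0$. Put
\[
b=n\log t+\log(1/\varepsilon)\ge1
\qquad\text{and}\qquad
r=\lceil32C_0\log(2m)\rceil.
\]
We will colour $G$ with $O(rt^2+tmb/n)$ colours.

\medskip\noindent\emph{Step 1: a product model for one sheet.}
Define $q\in(0,1)$ by $(1-q)^2=1-1/n$, so that $q\ge1/(2n)$. Each vertex $v$ independently chooses a set $\xi_v$ of its neighbours, including each neighbour independently with probability $q$. Let $G_\xi$ be the spanning subgraph of $G$ formed by the edges $uv$ with $u\in\xi_v$ or $v\in\xi_u$. It has the distribution of $G_{1/n}$, and hence that of a sheet of $L_n(G)$. Therefore the event $\mathcal A=\{\xi:\chi(G_\xi)\le t\}$ has probability $\alpha\ge\varepsilon$. Let $f$ be its indicator, and set
\[
\lambda_U=\|f_U\|_2^2/\alpha.
\]
Since $\ex f^2=\alpha$, this is a probability distribution on the subsets of $V$.

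\medskip\noindent\emph{Step 2: choosing a coloured lift and an ordering.}
Fix a proper $t$-colouring of each $t$-colourable $n$-lift of $G$. Condition $L_n(G)$ on being $t$-colourable, let $\varphi$ be its chosen colouring, and put $\omega=\omega_\varphi$. For nonempty $U$, Proposition~\ref{prop:first} shows that the conditional probability of $\omega[U]>b|U|+y$ is at most $\varepsilon^{-1}\varepsilon^{|U|}e^{-y}\le e^{-y}$. For empty $U$ it is zero. So~\eqref{eq:hyp} holds, and we fix $\varphi$, $\omega$ and $x$ as given by Proposition~\ref{prop:load}.

By~(i), the weighted degrees inside a nonempty set $U$ sum to at most $2x(U)$. Hence some $v\in U$ has weighted degree at most $2x_v$ inside $U$. Repeatedly placing such a vertex last among those remaining, we obtain an ordering of $V$ with
\begin{equation}\label{eq:back}
\sum_{u\in N^-(v)}\omega(uv)\le2x_v\qquad\text{for every }v\in V,
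\end{equation}
where $N^-(v)$ is the set of neighbours of $v$ that precede it.

\medskip\noindent\emph{Step 3: a labelling with few conflicts.}
Call a colour $i$ \emph{heavy} at $v$ if $a_{v,i}\ge1/(2m)$. At most $m$ colours occur on a fiber, so the proportions of the heavy colours at $v$ sum to at least $1/2$.

Following the ordering, we give each vertex a label $\psi(v)=(i(v),j(v))\in[t]\times[r]$ with $i(v)$ heavy at $v$. Among these labels we choose one that minimizes the size of the set of \emph{conflicts}
\[
S_v=\{u\in N^-(v):\psi(u)=\psi(v)\}.
\]
To bound the minimum, average over the permitted labels $(i,j)$ with weights $a_{v,i}/r$, whose total is at least $1/2$. This gives
\[
|S_v|\le\frac2r\sum_{u\in N^-(v)}a_{v,i(u)}.
\]
Since $i(u)$ is heavy at $u$, we have $a_{v,i(u)}\le2m\inp{a_u,a_v}=4m\,\omega(uv)/n$. By~\eqref{eq:back},
\begin{equation}\label{eq:Sv}
|S_v|\le\frac{16m}{rn}\,x_v.
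\end{equation}

\medskip\noindent\emph{Step 4: vertices of small load.}
Let $B=\{v:x_v>4C_0b\}$. Each vertex outside $B$ has at most $64C_0mb/(rn)$ conflicts. Colouring each label class of $G-B$ greedily with its own palette, we obtain
\begin{equation}\label{eq:low}
\chi(G-B)\le rt+64C_0\,\frac{tmb}{n}.
\end{equation}

\medskip\noindent\emph{Step 5: vertices of large load.}
Return to the product space of Step~1. For $v\in B$, let $A_v$ be the event $S_v\subseteq\xi_v$, which has probability $q_v=q^{|S_v|}$. The function $\log(2z)/z$ decreases for $z\ge2$, so $m\log(2n)/n\le\log(2m)$. By~\eqref{eq:Sv} and the choice of $r$,
\[
\log\frac1{q_v}\le|S_v|\log(2n)\le\frac{16\log(2m)}r\,x_v\le\frac{x_v}{2C_0}.
\]
For nonempty $U\subseteq B$ we have $x(U)/(2C_0)\ge2b|U|\ge b|U|+b$, and therefore
\[
\prod_{v\in U}\frac1{q_v}\le\exp\Big(\frac{x(U)}{2C_0}\Big)\le e^{-b}\exp\Big(\frac{x(U)}{C_0}-b|U|\Big).
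\]
Now~(ii) and $t^n\ge4$ give
\[
\sum_{\emptyset\ne U\subseteq B}\|f_U\|_2^2\prod_{v\in U}\frac1{q_v}
\le\alpha e^{1-b}=\frac{e}{t^n}\,\alpha\varepsilon<\alpha^2.
\]
Let $\xi,\xi'\in\mathcal A$ be given by Proposition~\ref{prop:two}, and let $\sigma$ and $\sigma'$ be proper $t$-colourings of $G_\xi$ and $G_{\xi'}$. Give $v\in B$ the colour
\[
\begin{cases}
(\psi(v),1,\sigma(v))&\text{if }S_v\subseteq\xi_v,\\
(\psi(v),2,\sigma'(v))&\text{otherwise.}
\end{cases}
\]
In the second case $S_v\subseteq\xi'_v$.

Suppose that $u,v\in B$, that $u\in N^-(v)$, and that their colours agree in the first two coordinates. Then $u\in S_v$. So $uv$ is an edge of $G_\xi$ if the second coordinate is $1$, and an edge of $G_{\xi'}$ if it is $2$. In either case the third coordinates differ. The colouring is therefore proper, and
\begin{equation}\label{eq:high}
\chi(G[B])\le2rt^2.
\end{equation}

\medskip\noindent\emph{Conclusion.}
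Adding~\eqref{eq:low} and~\eqref{eq:high},
\[
k\le3rt^2+64C_0\,tm\log t+64C_0\,\frac{tm}n\log\frac1\varepsilon.
\]
Since $2\le m\le t$, we have $r=O(\log m)$ and $m\log t\le2t\log m$. Hence, for an absolute constant $C_1\ge1$,
\[
k\le C_1t^2\log m+C_1\frac{tm}n\log\frac1\varepsilon.
\]
Take $C=2C_1$. If $k\ge Ct^2\log m$, then $\log(1/\varepsilon)\ge kn/(Ctm)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $s=\sqrt{k/(C\log\min\{n,k\})}$. Every lift of $G$ has an edge, so there is nothing to prove if $s<2$. Otherwise put $t=\lfloor s\rfloor$. Then $m\le\min\{n,k\}$, so Theorem~\ref{thm:main} applies. It gives $\chi(L_n(G))>s$ except with probability at most $\exp(-kn/(Ctm))$. Finally,
\[
\frac{kn}{Ctm}\ge\max\Big\{\frac{k}{Ct},\frac{kn}{Ct^2}\Big\}\ge\max\Big\{\sqrt{\frac{k\log2}{C}},\ n\log2\Big\}.\qedhere
\]
\end{proof}

\section{Useful tools}\label{sec:tools}

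\subsection{Distributing a random edge weighting}

The standard symmetric exponential distribution has density $\frac12e^{-|z|}$. We use the following part of the majorizing measure theorem for this distribution. Here $d_\infty(w,T')$ is the $\ell_\infty$ distance from $w$ to the set $T'$.

\begin{theorem}[Talagrand~\cite{Tal94}; see also~\cite{TalBook}]\label{thm:tal}
There is an absolute constant $L$ with the following property. Let $Z\in\real^V$ have independent standard symmetric exponential coordinates, and let $T\subset\real^V$ be finite and nonempty. Then there are nonempty sets $T_0,T_1,\ldots\subseteq T$ with $|T_j|\le2^{2^j}$ such that
\[
\max_{w\in T}\sum_{j\ge0}2^jd_\infty(w,T_j)\le L\,\ex\max_{w\in T}\inp{w,Z}.
\]
\end{theorem}

In the notation of~\cite{TalBook}, this follows from $\gamma_1(T,d_\infty)\le L\,\ex\max_{w\in T}\inp{w,Z}$ by choosing a point in each cell of an admissible sequence of partitions.

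We also use the Gibbs variational formula. Let $\mathcal P$ be the set of probability distributions $\pi$ on the support of $\lambda$, and let $D(\pi)=\sum_U\pi_U\log(\pi_U/\lambda_U)\ge0$. For every real function $h$ on the subsets of $V$,
\begin{equation}\label{eq:gibbs}
\max_{\pi\in\mathcal P}\Big(\sum_U\pi_Uh(U)-D(\pi)\Big)=\log\sum_U\lambda_Ue^{h(U)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:load}]
For $\pi\in\mathcal P$, define a vector $w^\pi\in[0,1]^V$ and a number $\kappa(\pi)$ by
\[
w^\pi_v=\sum_{U\ni v}\pi_U,\qquad\kappa(\pi)=b\|w^\pi\|_1+D(\pi)+1.
\]
For $w\in[0,\infty)^V$, let
\[
\widehat\omega(w)=\sum_{uv\in E}\omega(uv)\min\{w_u,w_v\}=\int_0^\infty\omega\big[\{v:w_v>\theta\}\big]\,d\theta.
\]
Put $C_0=9+128L$. Our main task is to show that, with positive probability,
\begin{equation}\label{eq:goal}
\widehat\omega(w^\pi)\le C_0\,\kappa(\pi)\qquad\text{for all }\pi\in\mathcal P.
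\end{equation}
By homogeneity, this says that $\widehat\omega\le C_0$ on the compact set $T^*=\{w^\pi/\kappa(\pi):\pi\in\mathcal P\}$. Note that every $w\in T^*$ has $\|w\|_1\le1/b\le1$.

\medskip\noindent\emph{The set $T^*$ has bounded width.}
Let $Z$ be as in Theorem~\ref{thm:tal}. Put $h(U)=\sum_{v\in U}(|Z_v|/2-\log2)$ and $M=\sum_U\lambda_Ue^{h(U)}$. Since $\ex e^{|Z_v|/2}=2$, we have $\ex M=1$. By~\eqref{eq:gibbs}, every $\pi\in\mathcal P$ satisfies
\[
\tfrac12\inp{w^\pi,Z}\le\|w^\pi\|_1\log2+D(\pi)+\log M\le(1+M)\,\kappa(\pi).
\]
Hence $\ex\sup_{w\in T^*}\inp{w,Z}\le4$.

There are finitely many possible functions $\widehat\omega$, and all are continuous. We may therefore choose a finite nonempty $T\subseteq T^*$ such that $\max_{T^*}\widehat\omega\le1+\max_T\widehat\omega$ for every value of $\omega$. Theorem~\ref{thm:tal} gives sets $T_j$, which do not depend on the value of $\omega$, with
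\begin{equation}\label{eq:chain}
\sum_{j\ge0}2^jd_\infty(w,T_j)\le4L\qquad\text{for all }w\in T.
\end{equation}

\medskip\noindent\emph{A union bound over level sets.}
For $i\ge1$ and $s\in T$, let $U_{i,s}=\{v:s_v>3\cdot2^{-i-2}\}$. Consider the inequalities
\begin{equation}\label{eq:good}
\omega[U_{i,s}]\le b|U_{i,s}|+i+2^{j+1}\qquad(i\ge1,\ j\ge0,\ s\in T_j).
\end{equation}
By~\eqref{eq:hyp}, the probability that any of them fails is at most
\[
\sum_{i\ge1}\sum_{j\ge0}2^{2^j}e^{-i-2^{j+1}}\le\sum_{i\ge1}e^{-i}\sum_{j\ge0}e^{-2^j}<1.
\]
Fix a value of $\omega$, of positive probability, for which they all hold.

Let $w\in T$ and $i\ge1$. Let $j(i)$ be the least $j$ with $d_\infty(w,T_j)\le2^{-i-2}$, which exists by~\eqref{eq:chain}. If $s$ is a nearest point to $w$ in $T_{j(i)}$, then
\[
\{v:w_v>2^{-i}\}\subseteq U_{i,s}\subseteq\{v:w_v>2^{-i-1}\}.
\]
Splitting the integral for $\widehat\omega(w)$ into dyadic intervals and using~\eqref{eq:good},
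\begin{align*}
\widehat\omega(w)&\le\sum_{i\ge1}2^{-i}\,\omega\big[\{v:w_v>2^{-i}\}\big]\\
&\le b\sum_{i\ge1}2^{-i}\big|\{v:w_v>2^{-i-1}\}\big|+\sum_{i\ge1}i2^{-i}+2\sum_{i\ge1}2^{j(i)-i}.
\end{align*}
The first term is at most $4b\|w\|_1\le4$, and the second equals $2$. For the third, fix $j\ge1$. Every $i$ with $j(i)=j$ satisfies $2^{-i}<4d_\infty(w,T_{j-1})$, so the sum of $2^{-i}$ over these $i$ is at most $8d_\infty(w,T_{j-1})$. The indices with $j(i)=0$ contribute at most $1$. By~\eqref{eq:chain},
\[
\sum_{i\ge1}2^{j(i)-i}\le1+8\sum_{j\ge1}2^jd_\infty(w,T_{j-1})\le1+64L.
\]
Thus $\widehat\omega\le8+128L$ on $T$, and~\eqref{eq:goal} follows.

\medskip\noindent\emph{The minimax step.}
Split the weight of each edge into two nonnegative parts, one for each endpoint, and let $x_v$ be the total received by $v$. The vectors $x$ obtained in this way form a compact convex set $\mathcal X$, and all of them satisfy~(i). For $w\in[0,\infty)^V$, giving each edge entirely to an endpoint with the smaller value of $w$ shows that
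\[
\min_{x\in\mathcal X}\inp{w,x}=\widehat\omega(w).
\]
The function
\[
\Psi(x,\pi)=\sum_U\pi_U\Big(\frac{x(U)}{C_0}-b|U|\Big)-D(\pi)=\frac{\inp{w^\pi,x}}{C_0}-\kappa(\pi)+1
\]
is continuous on $\mathcal X\times\mathcal P$, affine in $x$ and concave in $\pi$. By the minimax theorem and~\eqref{eq:goal},
\[
\min_{x\in\mathcal X}\max_{\pi\in\mathcal P}\Psi(x,\pi)=\max_{\pi\in\mathcal P}\min_{x\in\mathcal X}\Psi(x,\pi)\le1.
\]
In view of~\eqref{eq:gibbs}, a minimizing $x$ satisfies~(ii).
\end{proof}

\subsection{Covering by two samples}

The following argument is a version of the kernel method of~\cite{Li,FW}. We integrate against a signed kernel that vanishes on every unsuitable pair.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
For $v\in B$, define $g_v=1-\mathbf 1_{A_v}/q_v$ on $\Omega_v$. This function has mean zero, equals $1$ outside $A_v$, and satisfies $\ex g_v^2=1/q_v-1$. For $U\subseteq B$, put $g_U(\xi)=\prod_{v\in U}g_v(\xi_v)$. Then $g_U\in\mathcal H_U$, so the Cauchy--Schwarz inequality gives
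\[
\big(\ex[fg_U]\big)^2=\big(\ex[f_Ug_U]\big)^2\le\|f_U\|_2^2\prod_{v\in U}\frac1{q_v}.
\]
Let $\xi$ and $\xi'$ be independent random points of $\Omega$. Expanding the product,
\begin{align*}
\ex\Big[f(\xi)f(\xi')\prod_{v\in B}\big(1-g_v(\xi_v)g_v(\xi'_v)\big)\Big]
&=\sum_{U\subseteq B}(-1)^{|U|}\big(\ex[fg_U]\big)^2\\
&\ge\pr(\mathcal A)^2-\sum_{\emptyset\ne U\subseteq B}\|f_U\|_2^2\prod_{v\in U}\frac1{q_v}.
\end{align*}
This is positive by~\eqref{eq:two}, so the integrand is nonzero at some pair $(\xi,\xi')$. Both points then lie in $\mathcal A$. Moreover, no $v\in B$ has both $\xi_v$ and $\xi'_v$ outside $A_v$, since its factor would be zero.
\end{proof}

\section{First moment ingredients}\label{sec:first}

We need an estimate that has no error term for small $n$. Br\`egman's theorem~\cite{Bre} states that a square $0$--$1$ matrix with positive row sums $r_1,\ldots,r_n$ has permanent at most $\prod_i(r_i!)^{1/r_i}$.

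\begin{lemma}\label{lem:perm}
Let $F\subseteq[n]\times[n]$. A uniformly random perfect matching between two copies of $[n]$ avoids $F$ with probability at most $2^{-|F|/n}\le e^{-|F|/(2n)}$.
\end{lemma}

\begin{proof}
Write $g(r)=(r!)^{1/r}$. The inequality of arithmetic and geometric means gives $g(r)\le(r+1)/2$, and hence
\[
\Big(\frac{g(r+1)}{g(r)}\Big)^{r+1}=\frac{r+1}{g(r)}\ge2.
\]
It follows that $g(r)/g(n)\le2^{-(n-r)/n}$ for $1\le r\le n$. Let $r_i$ be the number of pairs in row $i$ that are not in $F$. If some $r_i$ is zero, then so is the probability. Otherwise Br\`egman's theorem bounds it by
\[
\prod_{i=1}^n\frac{g(r_i)}{g(n)}\le2^{-\sum_i(n-r_i)/n}=2^{-|F|/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
The quantity $\omega_\varphi[U]$ depends only on the restriction of $\varphi$ to $U\times[n]$, and there are $t^{n|U|}$ such restrictions. Fix one. For each edge $uv$ inside $U$, there are $n^2\inp{a_u,a_v}$ monochromatic pairs between the two fibers. By Lemma~\ref{lem:perm} and the independence of the matchings, the restriction is proper with probability at most $e^{-\omega_\varphi[U]}$. Summing over the restrictions with $\omega_\varphi[U]>n|U|\log t+y$ completes the proof.
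\end{proof}

\section{The fractional chromatic number}\label{sec:frac}

Here the relevant vertex weights are fixed in advance, so no chaining is needed. As in the work of Mohar and Wu~\cite{MW}, we order the vertices by their weights in an optimal fractional clique.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Write $\rho=\chi_f(G)$. By linear programming duality, there are weights $w_v\in[0,1]$ with total $\rho$ such that every independent set of $G$ has weight at most $1$. Take $V=[N]$ with $w_1\ge\cdots\ge w_N\ge w_{N+1}=0$. Put
\[
y=\frac{n\rho^2}{32t^2}\qquad\text{and}\qquad H_j=\sum_{i\le j}\frac1i\ge\log(j+1).
\]

For $J\subseteq V\times[n]$, let $a_v$ now denote the proportion of the fiber of $v$ that lies in $J$, and let $Q_j=\sum a_ua_v$, summed over the edges $uv$ inside $[j]$. We claim that, with probability at least $1-e^{-y}$, every independent set $J$ of $L_n(G)$ satisfies
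\begin{equation}\label{eq:prefix}
\frac n2Q_j\le n\log t\sum_{v\le j}a_v+\frac{nj}t+y+2H_j\qquad\text{for all }j\in[N].
\end{equation}
For a given $j$ it suffices to consider sets $J\subseteq[j]\times[n]$. By Lemma~\ref{lem:perm}, such a set is independent with probability at most $e^{-nQ_j/2}$. The inequality for $j$ therefore fails with probability at most
\[
e^{-nj/t-y-2H_j}\sum_{J\subseteq[j]\times[n]}t^{-|J|}=e^{-nj/t-y-2H_j}\Big(1+\frac1t\Big)^{nj}\le\frac{e^{-y}}{(j+1)^2}.
\]
Summing over $j$ proves the claim.

Suppose that~\eqref{eq:prefix} holds and that $\chi_f(L_n(G))\le t$. Give each vertex in the fiber of $v$ the weight $w_v$. Some independent set $J$ carries at least a $1/t$ fraction of the total weight, so that
\[
A:=\sum_vw_va_v\ge\rho/t\ge100\log t>69.
\]
Multiply~\eqref{eq:prefix} by $2(w_j-w_{j+1})/n$ and sum over $j$. This gives
\[
Q:=\sum_{uv\in E}a_ua_v\min\{w_u,w_v\}\le2A\log t+\frac{2\rho}t+\frac{2y}n+\frac4n\sum_j\frac{w_j}j.
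\]
Splitting the last sum at $j=\rho$ shows that it is at most $2+\log\rho$. Since $\rho\le At$ and $A\ge100\log t$,
\[
Q\le2A(1+\log t)+\frac{A^2}{16}+8+4\log(At)<\frac{A^2}4.
\]

Now select each vertex $v$ of $G$ independently with probability $2a_v/A$. For every edge with both ends selected, discard an end of smaller weight. What remains is an independent set of $G$ with expected weight at least $2-4Q/A^2>1$, a contradiction. Hence $\chi_f(L_n(G))>t$ whenever~\eqref{eq:prefix} holds.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov. Subgraphs with a large cochromatic number. \emph{J. Graph Theory} 25 (1997), 295--297.
\bibitem{ALM} A.~Amit, N.~Linial and J.~Matou\v sek. Random lifts of graphs: independence and chromatic number. \emph{Random Structures Algorithms} 20 (2002), 1--22.
\bibitem{Bre} L.~M. Br\`egman. Some properties of nonnegative matrices and their permanents. \emph{Soviet Math. Dokl.} 14 (1973), 945--949.
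\bibitem{BKN} B.~Bukh, M.~Krivelevich and B.~Narayanan. Colouring random subgraphs. arXiv:2312.08340.
\bibitem{FW} X.~Fang and T.~Wang. A note on a result of Chen Li: the thinning problem via the kernel method. arXiv:2609.18458.
\bibitem{Li} C.~Li. On $p$-spread measures. arXiv:2609.08967.
\bibitem{MW} B.~Mohar and H.~Wu. Fractional chromatic number of a random subgraph. arXiv:1807.06285.
\bibitem{NP} JD~Nir and X.~P\'erez-Gim\'enez. The chromatic number of random lifts of complete graphs. arXiv:2109.13347.
\bibitem{Shi} I.~Shinkar. On coloring random subgraphs of a fixed graph. arXiv:1612.04319.
\bibitem{Tal94} M.~Talagrand. The supremum of some canonical processes. \emph{Amer. J. Math.} 116 (1994), 283--325.
\bibitem{TalBook} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Second edition, Springer, 2021.
\end{thebibliography}
\end{document}
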